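# A short proof of global regularity for the 2D generalized MHD equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran, Yu and Zhai proved global regularity for the two-dimensional MHD equations with fractional dissipation in three ranges of exponents, using a different method for each. We derive all three from one differential inequality for the $H^k$ norm, for every real $k>2$. There are no energy estimates at levels between $H^1$ and $H^k$, and no Beale–Kato–Majda type criterion is quoted. The same proof gives their second, conditional theorem without its hypothesis on the direction of the magnetic field.

## 1. Introduction

On $\mathbb R^2$ consider

$$
\begin{aligned}
u_t+u\cdot\nabla u+\nabla\pi+\nu\Lambda^{2\alpha}u&=b\cdot\nabla b,\\
b_t+u\cdot\nabla b+\kappa\Lambda^{2\beta}b&=b\cdot\nabla u,\qquad \nabla\cdot u=\nabla\cdot b=0,
\end{aligned}\tag{1}
$$

where $\Lambda=(-\Delta)^{1/2}$ and $\nu,\kappa,\alpha,\beta\ge0$.

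**Theorem.** *Let $k>2$ be real and let $u_0,b_0\in H^k(\mathbb R^2)$ be divergence free. Assume one of the following:*

- **(I)** $\nu,\kappa>0$, $\alpha\ge\frac12$, $\beta\ge1$;
- **(II)** $\kappa>0$, $\beta>1$;
- **(III)** $\nu>0$, $\alpha\ge2$.

*Then (1) has a unique global solution $(u,b)\in C([0,\infty);H^k)$ with these data.*

This contains the main theorem of Tran, Yu and Zhai [TYZ, Theorem 1]. Their three cases are

$$\alpha\ge\tfrac12,\ \beta\ge1;\qquad 0\le\alpha<\tfrac12,\ 2\alpha+\beta>2;\qquad \alpha\ge2,\ \beta=0,$$

where a zero exponent means that the corresponding term is absent. Their second case forces $\beta>1$, so it lies in (II). Case (II) also contains [TYZ, Theorem 2], without the assumption on $b/|b|$.

### Previous results and proofs

In [TYZ], the first case is proved by an $H^1$ estimate followed by an $H^2$ estimate. The second needs an additional $L^p$ regularity criterion. The third is a contradiction argument near the blow-up time that couples $H^1$ and $H^3$ estimates. Each case ends by quoting a blow-up criterion of the type in [CKS].

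Other work gives the following ranges and proofs.

- Wu [W] had treated $\alpha\ge1$, $\beta>0$, $\alpha+\beta\ge2$.
- Tran, Yu and Zhai [TYZ2] and Yamazaki [Ya] extended the case $\alpha\ge2$, $\kappa=0$ to logarithmically weaker dissipation. Yamazaki's is the shortest earlier proof of this case that I know. After the energy identity, it makes three successive estimates: in $H^1$, in $H^\gamma$ with $2<\gamma<3$, and in $H^s$.
- Cao, Wu and Yuan [CWY] and, independently, Jiu and Zhao [JZ] treated $\nu=0$, $\beta>1$. After the $H^1$ estimate, [JZ] bounds in turn $b$ in $H^\beta$, the vorticity in $L^p$, the current in $W^{1+\delta,p}$, and the vorticity in $L^\infty$. Ye [Ye] allows weaker diffusion and uses three successive Duhamel estimates.
- Fan, Malaikah, Monaquel, Nakamura and Zhou [F] treated $0<\alpha<\frac12$, $\beta=1$. Logarithmic refinements are in [YZ, DYYZ].

### What is new

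The contribution is the proof, not the range of exponents. We reduce all cases to a single bound, (★) below, and verify it directly.

- In (III), two interpolation inequalities have complementary exponents. This closes the $H^k$ estimate from the energy identity alone.
- In (I), the bound follows from the $H^1$ estimate and the embedding $H^{1/2}\subset L^4$.
- In (II), we write the current equation in terms of the scalar $u\times b$. One Duhamel estimate then gives $M\le CM^{1-2/p}$ for the maximum $M$ of the vorticity. This sublinear inequality replaces the chains of intermediate bounds described above.

Several ingredients are borrowed. The $H^1$ estimate goes back to [CW, LZ], and the logarithmic inequality to [BW, BKM]; both are proved below. The grouping of terms in (6), for $p=\infty$, appears in [Ya]. The idea of combining parabolic smoothing of the current with transport of the vorticity comes from [F, JZ, Ye].

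The proof occupies Sections 2–4. Section 5, which is not needed for the theorem, shows that the ranges of [W] and [F] also follow from (★).

## 2. Notation and standard tools

Write $z=(u,b)$, $J=(1-\Delta)^{1/2}$, $\|f\|_p=\|f\|_{L^p}$ and $\|f\|_{H^s}=\|J^sf\|_2$. Let $\nabla^\perp=(-\partial_2,\partial_1)$, $\omega=\nabla^\perp\cdot u$ and $j=\nabla^\perp\cdot b$.

We use the Sobolev and Gagliardo–Nirenberg inequalities, the Calderón–Zygmund bound $\|\nabla u\|_p\le C_p\|\omega\|_p$ for $1<p<\infty$, and the following three standard facts.

**Local theory.** For any $\nu,\kappa,\alpha,\beta\ge0$ and $k>2$, divergence-free $H^k$ data give a unique maximal solution $z\in C([0,T^*);H^k)$. If $T^*<\infty$, then $\|z(t)\|_{H^k}$ is unbounded. If the data lie in every $H^m$, the solution is *smooth*, meaning that $z\in C^1([0,T^*);H^m)$ for every $m$. This is the usual energy method (see [MB, Chapter 3]), in which the dissipative terms have a favourable sign. It is also the starting point of [TYZ].

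**Kato–Ponce estimate** [KP, KPV, Li]. Let $R(v,w)=J^k(v\cdot\nabla w)-v\cdot\nabla J^kw$. For $2<p,q\le\infty$,

$$
\|R(v,w)\|_2\le C\big(\|\nabla v\|_p\|w\|_{H^{k+2/p}}+\|\nabla w\|_q\|v\|_{H^{k+2/q}}\big).\tag{2}
$$

This is the commutator estimate

$$\|J^k(fh)-fJ^kh\|_2\le C\big(\|\nabla f\|_p\|J^{k-1}h\|_{\tilde p}+\|h\|_q\|J^kf\|_{\tilde q}\big),\qquad \tfrac1p+\tfrac1{\tilde p}=\tfrac1q+\tfrac1{\tilde q}=\tfrac12,$$

followed by the embeddings $H^{2/p}\subset L^{\tilde p}$ and $H^{2/q}\subset L^{\tilde q}$.

**Maximum principle** [CC]. If $0\le\alpha\le1$ and $\nabla\cdot u=0$, smooth solutions of $\omega_t+u\cdot\nabla\omega+\nu\Lambda^{2\alpha}\omega=f$ satisfy

$$
\|\omega(t)\|_p\le\|\omega(0)\|_p+\int_0^t\|f\|_p\,ds,\qquad 2\le p\le\infty.\tag{3}
$$

We also need the classical logarithmic inequality, in the following form.

**Lemma 1.** *Let $k>2$, let $v$ be divergence free, and put $w=\nabla^\perp\cdot v$. If $X\ge\max(e,\|v\|_{H^k})$, then*

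$$\|\nabla v\|_\infty\le C_k\Big(1+\|v\|_2+\min\big(\|w\|_\infty,\|v\|_{H^2}\big)\log X\Big).$$

*Proof.* Since $\Delta v=\nabla^\perp w$, for $0<\delta<1$ we have

$$\nabla v=(1-e^{\delta\Delta})\nabla v+e^{\Delta}\nabla v-\int_\delta^1\nabla\nabla^\perp e^{s\Delta}w\,ds.$$

Fix $0<\gamma<\min(1,k-2)$. As $H^{k-1}\subset C^\gamma$, the first term is bounded by $C\delta^{\gamma/2}X$. The second is bounded by $C\|v\|_2$. The heat kernel $G_s$ satisfies $\|\nabla^2G_s\|_1+\|\nabla G_s\|_2=C/s$, so the integrand is bounded by $Cs^{-1}\min(\|w\|_\infty,\|\nabla w\|_2)$. Take $\delta=X^{-2/\gamma}$. ∎

## 3. Reduction to one bound

Fix $T,N<\infty$. Let $z$ be a smooth solution on $[0,\tau]$, with $\tau\le T$ and $\|z(0)\|_{H^k}\le N$. From now on, constants $C$ and those implicit in $\lesssim$ depend only on $T,N,k,\nu,\kappa,\alpha,\beta$. Time norms are taken over $[0,\tau]$. We shall prove

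$$\sup_{[0,\tau]}\|z\|_{H^k}\lesssim1.\tag{4}$$

**Why (4) proves the theorem.** By the local theory, (4) makes smooth solutions global. Suppose that a solution $z$ with $H^k$ data has $T^*<\infty$. By (4), the solutions $z^n$ with mollified data are bounded in $H^k$ on $[0,T^*]$, uniformly in $n$. The $L^2$ estimate for the difference,

$$\tfrac{d}{dt}\|z^n-z\|_2^2\le C\|\nabla z^n\|_\infty\|z^n-z\|_2^2,$$

gives $z^n(t)\to z(t)$ in $L^2$ for $t<T^*$. Hence $z$ obeys the same $H^k$ bound, a contradiction.

**The differential inequality.** Testing (1) with $(u,b)$ gives the energy bound

$$\|z\|_{L^\infty_tL^2}+\nu\|u\|_{L^2_tH^\alpha}+\kappa\|b\|_{L^2_tH^\beta}\lesssim1.\tag{5}$$

Define $X,D\ge e$ by

$$X^2=e^2+\|z\|_{H^k}^2,\qquad D^2=X^2+\nu\|\Lambda^\alpha u\|_{H^k}^2+\kappa\|\Lambda^\beta b\|_{H^k}^2.$$

Then $X\le D$ and $\nu\|u\|_{H^{k+\alpha}}+\kappa\|b\|_{H^{k+\beta}}\lesssim D$.

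Apply $J^k$ to (1) and test with $(J^ku,J^kb)$. Since $u$ and $b$ are divergence free, the pressure term, the transport terms, and the sum $\langle b\cdot\nabla J^kb,J^ku\rangle+\langle b\cdot\nabla J^ku,J^kb\rangle$ vanish. What remains is

$$XX'+D^2=X^2+\langle R(b,b)-R(u,u),J^ku\rangle+\langle R(b,u)-R(u,b),J^kb\rangle.$$

Use (2), always placing $\nabla u$ in $L^p$ and $\nabla b$ in $L^\infty$. For any fixed $2<p\le\infty$ we obtain

$$XX'+D^2\le X^2+CX(V_p+W),\tag{6}$$

where

$$V_p=\|\nabla u\|_p\|z\|_{H^{k+2/p}},\qquad W=\|\nabla b\|_\infty\|u\|_{H^k}.$$

Here $R(b,b)$ contributes at most $CXW$ because it is paired with $J^ku$.

It now suffices to find $p$ and a function $g(t)\ge1$ such that

$$\boxed{\,V_p+W\lesssim g\,(D+X\log X),\qquad \|g\|_{L^2_t}\lesssim1.\,}\tag{★}$$

Indeed, (6), (★) and the inequality $CgXD\le D^2+C^2g^2X^2$ give $XX'\lesssim g^2X^2\log X$. Thus $(\log\log X)'\lesssim g^2$, and integration gives (4).

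## 4. Verification of (★)

### Case (III)

Take $p=\infty$ and $g=1+\|u\|_{H^2}$. By (5), $\|g\|_{L^2_t}\lesssim1$. Lemma 1 gives $V_\infty\lesssim gX\log X$.

With $\theta=2/k\in(0,1)$, interpolation gives

$$\|\nabla b\|_\infty\le C\|b\|_2^{1-\theta}\|b\|_{H^k}^{\theta},\qquad \|u\|_{H^k}\le\|u\|_{H^2}^{\theta}\|u\|_{H^{k+2}}^{1-\theta}.$$

Multiplying these and using $\|b\|_2\lesssim1$, we get $W\lesssim D^\theta g^\theta D^{1-\theta}\le gD$. This proves (★).

### The $H^1$ bound in cases (I) and (II)

In both cases $\kappa>0$ and $\beta\ge1$. Taking the curl of (1) gives

$$
\begin{aligned}
\omega_t+u\cdot\nabla\omega+\nu\Lambda^{2\alpha}\omega&=b\cdot\nabla j,\\
j_t+u\cdot\nabla j+\kappa\Lambda^{2\beta}j&=b\cdot\nabla\omega+Q,
\end{aligned}\tag{7}
$$

where $Q=\sum_i(\nabla^\perp b_i\cdot\partial_iu-\nabla^\perp u_i\cdot\partial_ib)$. Test with $(\omega,j)$; the two terms containing $b\cdot\nabla$ cancel. Using $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$ and $|\xi|^2\le1+|\xi|^{2\beta}$, we find

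$$
\begin{aligned}
\tfrac12\tfrac d{dt}\big(\|\omega\|_2^2+\|j\|_2^2\big)&+\nu\|\Lambda^\alpha\omega\|_2^2+\kappa\|\Lambda^\beta j\|_2^2\\
&\le C\|\nabla u\|_2\|\nabla b\|_4^2\le C\|\omega\|_2\|j\|_2\|\nabla j\|_2\\
&\le\tfrac\kappa2\big(\|j\|_2^2+\|\Lambda^\beta j\|_2^2\big)+C\|j\|_2^2\|\omega\|_2^2.
\end{aligned}
$$

By (5), $\int_0^\tau\|j\|_2^2\,dt\lesssim1$. Gronwall's inequality therefore yields

$$\|z\|_{L^\infty_tH^1}+\nu\|u\|_{L^2_tH^{1+\alpha}}+\|b\|_{L^2_tH^2}\lesssim1.\tag{8}$$

Lemma 1 applied to $b$ gives $W\lesssim(1+\|b\|_{H^2})X\log X$. By (8), this has the form required in (★). Only $V_p$ remains.

### Case (I)

Take $p=4$. Since $H^{1/2}\subset L^4$ and $\alpha,\beta\ge\frac12$,

$$V_4=\|\nabla u\|_4\|z\|_{H^{k+1/2}}\lesssim\|u\|_{H^{3/2}}D.$$

By (8), (★) holds with $g=1+\|u\|_{H^{3/2}}+\|b\|_{H^2}$.

### Case (II)

We may assume $\alpha<\frac12$: if $\nu=0$ the value of $\alpha$ is irrelevant, and if $\nu>0$ and $\alpha\ge\frac12$ we are in case (I). We claim that the finite quantity

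$$M=1+\sup_{[0,\tau]}\|\omega\|_\infty$$

satisfies $M\lesssim1$. Granting this, Lemma 1 gives $V_\infty\lesssim X\log X$, and (★) holds with $g=1+\|b\|_{H^2}$.

To prove the claim, let $E=u_1b_2-u_2b_1$. Then $b\cdot\nabla u-u\cdot\nabla b=-\nabla^\perp E$, so $j_t+\kappa\Lambda^{2\beta}j=-\Delta E$. If $K_t$ is the kernel of $e^{-\kappa t\Lambda^{2\beta}}$, Duhamel's formula gives

$$\nabla j(t)=\nabla K_t*j_0-\int_0^t\Delta K_{t-s}*\nabla E(s)\,ds.\tag{9}$$

Since $\beta>1$, we can fix $p\in(2,\infty)$ with $1+1/p<\beta$. Let $p'$ be its conjugate exponent.

*The kernel.* The symbol $e^{-\kappa|\xi|^{2\beta}}$ is $C^2$, and it decays rapidly together with its first two derivatives. Its product with any polynomial therefore lies in $H^2$. By Plancherel, $(1+|x|^2)\nabla K_1$ and $(1+|x|^2)\Delta K_1$ lie in $L^2$, so $\nabla K_1,\Delta K_1\in L^1\cap L^2$. By scaling,

$$\|\nabla K_t\|_1=Ct^{-1/(2\beta)}\in L^2(0,T),\qquad \|\Delta K_t\|_{p'}=Ct^{-(1+1/p)/\beta}\in L^1(0,T).$$

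*The source.* The space $W^{1,p}$ is an algebra containing $H^2$. By (8), $\|u\|_{W^{1,p}}\lesssim1+\|\omega\|_p$. Hence

$$\|\nabla E\|_p\lesssim\|u\|_{W^{1,p}}\|b\|_{W^{1,p}}\lesssim(1+\|\omega\|_p)\|b\|_{H^2}.\tag{10}$$

Also $\|\omega\|_p\le\|\omega\|_2^{2/p}\|\omega\|_\infty^{1-2/p}\lesssim M^{1-2/p}$.

*Closing the estimate.* Since $k>2$, we have $\|\omega_0\|_\infty+\|j_0\|_\infty\lesssim1$. Apply Hölder's inequality in space and Young's convolution inequality in time to (9). With (8) and (10), this gives

$$\|\nabla j\|_{L^2_tL^\infty}\lesssim\|j_0\|_\infty+\|\nabla E\|_{L^2_tL^p}\lesssim M^{1-2/p}.$$

The maximum principle (3) for the vorticity equation in (7), together with (8), now gives

$$M\le1+\|\omega_0\|_\infty+\|b\|_{L^2_tL^\infty}\|\nabla j\|_{L^2_tL^\infty}\lesssim M^{1-2/p}.$$

Thus $M^{2/p}\lesssim1$. This proves the claim and completes the proof of the theorem. ∎

## 5. Complement: two further known ranges

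Let $\nu,\kappa>0$. We verify (★) in the two remaining known ranges of exponents.

**The range $0<\beta<1$, $\alpha+\beta\ge2$** (Wu [W]). Put $a=2-\beta$, so that $\beta<a\le\alpha$. Take $\theta=a/k$, $p=2/\beta$ and $g=1+\|u\|_{H^a}+\|b\|_{H^\beta}$. By (5), $\|g\|_{L^2_t}\lesssim1$. Since $H^{1-\beta}\subset L^p$, we have $V_p\lesssim gD$. Interpolating as in case (III),

$$W\lesssim\|b\|_{H^\beta}^{1-\theta}\|b\|_{H^{k+\beta}}^{\theta}\,\|u\|_{H^a}^{\theta}\|u\|_{H^{k+a}}^{1-\theta}\lesssim gD.$$

**The range $\beta=1$, $0<\alpha<\frac12$** (Fan et al. [F]). Take $p=2/\alpha$. Formulas (7)–(10) and the bound for $W$ following (8) remain valid. We use one more standard tool, maximal regularity [LR, Chapter 7]: the map $f\mapsto\int_0^t\Delta e^{\kappa(t-s)\Delta}f(s)\,ds$ is bounded on $L^2_tL^p$.

The first term in (9) satisfies

$$\|\nabla e^{\kappa t\Delta}j_0\|_{L^2_tL^p}\lesssim\|e^{\kappa t\Delta}j_0\|_{L^2_tH^2}\lesssim\|j_0\|_{H^1}\lesssim1.$$

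So (3) and (8)–(10) give

$$\|\omega(t)\|_p^2\lesssim1+\int_0^t\|\nabla j\|_p^2\,ds\lesssim1+\int_0^t\|b\|_{H^2}^2\big(1+\|\omega\|_p^2\big)\,ds.$$

By Gronwall's inequality, $\|\omega\|_p\lesssim1$. Hence $V_p\lesssim\|z\|_{H^{k+\alpha}}\lesssim D$, and (★) holds with $g=1+\|b\|_{H^2}$.

With the convention of [TYZ] on zero exponents, inequality (6) therefore gives global regularity whenever $\alpha+\beta\ge2$, and whenever $\beta\ge1$ and $(\alpha,\beta)\ne(0,1)$. No claim is made about the endpoint $(0,1)$.
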